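\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\outdeg}{d^{+}}

\title{Dynamic Outerplanar Orientation via a Height Function:\\
A Short Proof for Outdegree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{dynamic edge orientation}, the edges of a changing graph must be
directed so that no vertex has many outgoing edges. Marques Domingues, Nguyen
and Solomon recently showed that a random walk keeps every outdegree of a
dynamic outerplanar graph at most $4$, at a cost of $O(\log n)$ per update in
expectation and with high probability, against an adaptive adversary. Their
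proof combines an induction on weighted exit probabilities of two-terminal
regions with a centroid recursion.

We give a short proof that needs neither. A linear rule assigns heights to the
vertices, with the minimum at any prescribed vertex, so that \emph{any five
neighbors of a vertex are on average higher than the vertex itself}. The walk
enters a vertex along one edge and may leave along at least four others, so it
drifts upward. It is therefore exponentially unlikely to be at the prescribed
vertex after many steps, and a union bound finishes the proof.
\end{abstract}

\section{Introduction}

An orientation of small maximum outdegree represents a sparse graph by short
lists: each edge is stored at its tail, and adjacency is tested by reading two
lists. Brodal and Fagerberg~\cite{BF99} introduced the problem of keeping such
an orientation while edges are inserted and deleted. An update is charged for
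its running time and for its \emph{recourse}, the number of edges it reverses.
All graphs below are simple and have $n\ge2$ vertices.

\paragraph{1.1~ Worst-case bounds.}
For graphs of constant arboricity, the algorithm of~\cite{BF99} achieves
constant outdegree in $O(\log n)$ amortized time, and this bound has recently
been improved substantially~\cite{HW26,MENS26}. Less is known when every single
update must be fast. Outdegree $O(\log n)$ is possible in $O(\log n)$ time or
less~\cite{KKPS14,BB20,MENS26}, while the general algorithms for constant
outdegree take $O(\log^3 n)$ time~\cite{CR22,CCH24}.

\paragraph{1.2~ Random walks in outerplanar graphs.}
A folklore method for forests relieves an overloaded vertex by walking at
random along outgoing edges until a vertex with spare capacity is found, and
reversing the path to it. Marques Domingues, Nguyen and Solomon~\cite{MNS26}
proved that this method is fast on outerplanar graphs with outdegree bound $4$,
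and that it can be slow with bound $3$.

They give two analyses. The first counts paths, using a bound of Matolcsi and
Nagy~\cite{MN22}, and reaches outdegree $48$. The second reaches $4$, and to
our knowledge it is the only previous proof that does. It attaches
exponentially weighted crossing and return probabilities to each region of a
triangulation, and carries two coupled inequalities for them through an
induction with several tuned constants. A further induction then cuts the graph
at a centroid triangle and sums over excursions.

\begin{question}
Is there a local reason why four outgoing edges are enough?
\end{question}

\paragraph{1.3~ Our contribution.}
We give such a reason, and with it a short proof of the main theorem
of~\cite{MNS26}. The algorithm is theirs, and is recalled in
Section~\ref{sec:rule}.

\begin{theorem}[Dynamic orientation; {\cite[Theorem~1.1]{MNS26}}]
\label{thm:main}
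Let an initially empty graph undergo insertions and deletions, chosen by an
adaptive adversary, that keep it outerplanar. The random walk rule keeps all
outdegrees at most $4$. Given the entire past, the time and recourse of each
update are $O(\log n)$ in expectation. With high probability they are
$O(\log n)$ for all updates of a polynomially long execution at once.
\end{theorem}

The theorem rests on a bound for a fixed oriented graph. The \emph{uniform
directed walk} $X_0,X_1,\dots$ moves at each step to a uniformly random
out-neighbor. Write $\tau_\Delta:=\min\{j\ge0:\outdeg(X_j)<\Delta\}$, where
$\outdeg$ denotes outdegree.

\begin{theorem}[Walk bound]
\label{thm:walk}
For any oriented outerplanar graph, any starting vertex, and any integer
$m\ge0$,
\[
  \Prob(\tau_4>m)\le 2n\,e^{-m/7200}.
\]
Hence $\E[\tau_4]=O(\log n)$, and $\tau_4=O(\log(n/\delta))$ with probability
at least $1-\delta$. Also, $\E[\zeta^{\tau_4}]=O(n)$ for an absolute constant
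$\zeta>1$.
\end{theorem}

This is \cite[Theorem~3.1]{MNS26}, with the moment bound improved from
polynomial to linear in $n$. We have not optimized the constant $7200$.

The proof has two steps. The first ignores the orientation. Given a vertex $t$,
it defines a height $h$, smallest at $t$, for which any \emph{five} neighbors
of a vertex are on average higher than that vertex. The second step observes
that a directed walk supplies five distinct neighbors: the one it came from,
and four to which it may go. For these five, the inequality says that
\[
  4h(X_j)-h(X_{j-1})
\]
has positive drift. So a long walk is unlikely to end at $t$, whichever vertex
$t$ is.

\paragraph{1.4~ Related techniques.}
The union bound over the endpoint of the walk already appears in the forest
argument and in the first analysis of~\cite{MNS26}. Growing a triangulation
from a base edge is standard, and is used in~\cite{MN22,MNS26}. Passing from a
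function $h$ on vertices to the function $\theta h(v)-h(u)$ on directed edges
is a known device in the spectral theory of nonbacktracking walks; see Lubetzky
and Peres~\cite{LP16}. Deriving exponential tails from drift is
classical~\cite{Hoe63,Haj82}. What we add is the height function of
Lemma~\ref{lem:height} and its combination with these tools.

\paragraph{Organization.}
Section~\ref{sec:upper} contains the whole proof of Theorems~\ref{thm:main}
and~\ref{thm:walk}. Section~\ref{sec:lower} is independent of it and, for
completeness, verifies the examples of~\cite{MNS26} showing that $4$ is tight.
Section~\ref{sec:conclusion} closes with open questions.

\section{The Outerplanar Upper Bound}
\label{sec:upper}

\subsection{The Repair Rule}
\label{sec:rule}

Suppose that all outdegrees are at most $4$. A deleted edge is simply removed.
An inserted edge is handled as follows.
\begin{enumerate}
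  \item Direct it arbitrarily and call its tail $s$. If $\outdeg(s)\le4$, the
  update is over.
  \item Otherwise run the uniform directed walk from $s$ up to time
  $\tau:=\tau_4$. Whenever the walk leaves a vertex $u$, write the vertex it
  moves to into a cell $\mathrm{next}(u)$, overwriting the old content.
  \item Follow the $\mathrm{next}$ pointers from $s$ until $X_\tau$ is reached,
  reversing each edge on the way.
\end{enumerate}

These last-exit pointers, familiar from Wilson's algorithm~\cite{Wil96}, trace
the same path as is used in~\cite{MNS26}. For every visited $u\ne X_\tau$, the
last visit to $\mathrm{next}(u)$ comes after the last visit to $u$. So Step~3
follows a simple directed path from $s$ to $X_\tau$ with at most $\tau$ edges.
Reversing it lowers $\outdeg(s)$ from $5$ to $4$, raises $\outdeg(X_\tau)$ to
at most $4$, and changes no other outdegree.

Each vertex keeps its out-neighbors in an array of five cells. On a word RAM
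that samples from a constant-size range in constant time, a repair thus takes
$O(\tau)$ time and has recourse at most $\tau$. All other work takes $O(1)$
time per update.

\subsection{A Height Function}

Set $\eps:=1/15$. The following lemma is the only place where outerplanarity
is used.

\begin{lemma}[Five neighbors]
\label{lem:height}
For every undirected outerplanar graph $G$ and every vertex $t$, there is a
function $h:V(G)\to[0,\infty)$ with $h(t)=0$ such that
\begin{enumerate}
  \item[(a)] $|h(u)-h(v)|\le1$ for every edge $uv$;
  \item[(b)] $\sum_{i=1}^5\bigl(h(w_i)-h(v)\bigr)\ge\eps$ whenever
  $w_1,\dots,w_5$ are distinct neighbors of a vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties survive the deletion of edges, so we may assume that $G$ is
maximal outerplanar, that is, a single edge or a triangulated polygon. Let
$tt'$ be an edge of its boundary. Build $G$ from $tt'$ by adding its triangles
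one at a time. Each step joins a new vertex to both ends of an existing edge,
which we call the \emph{base} of that vertex. No edge is a base twice.

\smallskip
\noindent\emph{The heights.}
Let $p:=8/15$ and $q:=7/15$, so that $p+q=1$ and $p-q=\eps$. Put $h(t):=0$ and
$h(t'):=1$. If $v$ has base $ab$, named so that $h(a)\le h(b)$, put
\begin{equation}
\label{eq:height}
  h(v):=p\,\bigl(h(a)+1\bigr)+q\,h(b).
\end{equation}
If (a) holds for $ab$, this gives $h(a)\le h(b)\le h(v)\le h(a)+1$, so (a)
holds for $va$ and $vb$. By induction, (a) holds everywhere and $h\ge0$.

\smallskip
\noindent\emph{The neighbors of a vertex.}
Fix $v$ and measure heights relative to it, writing $x(w):=h(w)-h(v)$. A
neighbor $w'$ added after $v$ has base $vw$ for some earlier neighbor $w$ of
$v$. Call $w'$ the \emph{successor} of $w$. By~\eqref{eq:height},
\begin{equation}
\label{eq:succ}
  x(w')=
  \begin{cases}
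    p+p\,x(w) & \text{if } x(w)\le0,\\
    p+q\,x(w) & \text{if } x(w)\ge0.
  \end{cases}
\end{equation}

Suppose that $v$ has base $ab$ as above, and let $z:=h(a)+1-h(b)\in[0,1]$.
Each neighbor has at most one successor, so the neighbors of $v$ form two
chains of successors, starting at $a$ and at $b$ (Figure~\ref{fig:chains}).
By~\eqref{eq:height} and~\eqref{eq:succ}, their relative heights are initial
segments of the nondecreasing sequences
\[
\begin{array}{lllll}
  \text{from } a:\quad & qz-1,\quad & pqz,          & p+pq^2z,          & \dots\\[2pt]
  \text{from } b:      & -pz,       & p(1-pz),\quad & p+pq(1-pz),\quad  & \dots
\end{array}
\]
The four entries in the first two columns are at most $p$. Since $qz\le1-pz$,
all other entries are at least $p+pq^2z$. Any five entries therefore add up to
at least
\[
  (qz-1)-pz+pqz+p(1-pz)+(p+pq^2z)
  \;=\;\eps+\bigl(pq^2-\eps(1+p)\bigr)z
  \;=\;\eps+\tfrac{47}{3375}\,z
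  \;\ge\;\eps .
\]

It remains to consider $t'$ and $t$. The neighbors of $t'$ form a single chain
starting at $t$, which follows the first row with $z=0$, so the same bound
applies. The neighbors of $t$ form a single chain starting at $t'$, and
by~\eqref{eq:succ} all of them have relative height $1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,dot/.style={circle,fill,inner sep=1.5pt}]
  \node[dot,label=above:{$v$}]  (v)  at (0,0) {};
  \node[dot,label=left:{$a$}]   (a0) at (-0.8,-1.2) {};
  \node[dot,label=left:{$a'$}]  (a1) at (-1.7,-0.2) {};
  \node[dot,label=left:{$a''$}] (a2) at (-1.3,0.9) {};
  \node[dot,label=right:{$b$}]   (b0) at (0.8,-1.2) {};
  \node[dot,label=right:{$b'$}]  (b1) at (1.7,-0.2) {};
  \node[dot,label=right:{$b''$}] (b2) at (1.3,0.9) {};
  \foreach \w in {a0,a1,a2,b0,b1,b2} \draw (v)--(\w);
  \draw (a0)--(a1)--(a2) (b0)--(b1)--(b2);
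  \draw[very thick] (a0)--node[below]{base of $v$}(b0);
\end{tikzpicture}
\caption{The two chains of neighbors of $v$. A prime denotes a successor.}
\label{fig:chains}
\end{figure}

\noindent\textbf{Remark.}
The plain average $p=q=1/2$ almost works: the five smallest entries then add up
to $z/8\ge0$. The weights are tilted only to make this sum positive at $z=0$,
and any smaller $\eps>0$ would serve as well.

\subsection{The Walk Bound}

We use Hoeffding's lemma~\cite{Hoe63}: if a random variable $D$ takes values in
an interval of length $L$, then
$\E[e^{-\lambda D}]\le e^{-\lambda\E[D]+\lambda^2L^2/8}$ for every real
$\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Write $\tau:=\tau_4$, and let the walk stay in place after time $\tau$. Fix a
vertex $t$, and take $h$ from Lemma~\ref{lem:height} for the underlying
undirected graph. For $j\ge1$ define
\[
  Y_j:=4h(X_j)-h(X_{j-1}),
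  \qquad
  D_j:=
  \begin{cases}
    Y_{j+1}-Y_j & \text{if } j<\tau,\\
    \eps        & \text{if } j\ge\tau.
  \end{cases}
\]

\noindent\emph{One step.}
Condition on $X_0,\dots,X_j$, which determine whether $j<\tau$. We claim that
$D_j$ has mean at least $\eps$ and lies in an interval of length $8$. This is
clear if $j\ge\tau$. Otherwise let $u:=X_{j-1}$ and $v:=X_j$, so that
\[
  D_j=\bigl(h(u)-h(v)\bigr)+4\bigl(h(X_{j+1})-h(v)\bigr).
\]
The first term is fixed, and the second lies in $[-4,4]$ by~(a). Let
$w_1,\dots,w_4$ be four out-neighbors of $v$ of smallest height. The mean of
$4h(X_{j+1})$ is at least $h(w_1)+\dots+h(w_4)$. The edge $uv$ points into $v$,
so $u$ is none of the $w_i$. Thus (b) applies to $u,w_1,\dots,w_4$ and gives
\[
  \E[D_j\mid X_0,\dots,X_j]
  \;\ge\;\bigl(h(u)-h(v)\bigr)+\sum_{i=1}^4\bigl(h(w_i)-h(v)\bigr)
  \;\ge\;\eps .
\]

\noindent\emph{Many steps.}
With $\lambda:=\eps/16=1/240$, Hoeffding's lemma yields
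\[
  \E[e^{-\lambda D_j}\mid X_0,\dots,X_j]
  \le e^{-\lambda\eps+8\lambda^2}=e^{-1/7200}.
\]
By successive conditioning, $S:=D_1+\dots+D_m$ satisfies
$\E[e^{-\lambda S}]\le e^{-m/7200}$.

Suppose that $\tau>m$ and $X_{m+1}=t$. Then the sum telescopes to
$S=Y_{m+1}-Y_1$. Here $Y_{m+1}=-h(X_m)\le0$ and $Y_1\ge h(X_1)-h(X_0)\ge-1$, so
$S\le1$. By Markov's inequality,
\[
  \Prob(\tau>m,\ X_{m+1}=t)
  \;\le\;\Prob(S\le1)
  \;\le\;e^{\lambda}\,\E[e^{-\lambda S}]
  \;\le\;2e^{-m/7200}.
\]
Summing over the $n$ choices of $t$ proves the tail bound.

The tail is at most $\delta$ once $m\ge7200\ln(2n/\delta)$, and
$\E[\tau]\le\sum_{m\ge0}\min\{1,2ne^{-m/7200}\}=O(\log n)$. For fixed
$1<\zeta<e^{1/7200}$ we get
$\E[\zeta^\tau]=1+(\zeta-1)\sum_{m\ge0}\zeta^m\,\Prob(\tau>m)=O(n)$.
\end{proof}

\subsection{Dynamic Consequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:rule}, all outdegrees are at most $4$ after each update,
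and the time and recourse of an update are $O(1+\tau)$, where $\tau$ is the
length of its walk ($\tau=0$ if there is none). Condition on the past and on
the update that the adversary chooses. The walk then runs in a fixed oriented
outerplanar graph with fresh randomness, so Theorem~\ref{thm:walk} applies and
the expected cost is $O(\log n)$.

Now take an execution with at most $n^c$ updates, and any constant $c'>0$. Each
walk is longer than $\lceil7200\ln(2n^{1+c+c'})\rceil=O(\log n)$ with
conditional probability at most $n^{-c-c'}$. With probability at least
$1-n^{-c'}$, no walk is that long.
\end{proof}

\section{Limitations Below Threshold Four}
\label{sec:lower}

The graphs in this section are those of~\cite[Section~6]{MNS26}, where they are
analyzed through excursions. We check them with a potential function instead.
Together with Theorem~\ref{thm:walk}, this recovers the tight threshold
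of~\cite[Theorem~1.2]{MNS26}.

\begin{theorem}[Smaller thresholds; \cite{MNS26}]
\label{thm:lower}
Let $\Delta\in\{2,3\}$ and let $n$ be large. Some oriented $n$-vertex
outerplanar graph has a vertex $s$ of outdegree $\Delta+1$, has all other
outdegrees at most $\Delta$, and satisfies $\Prob(\tau_\Delta\le m)\le m/L$ for
the walk from $s$ and all $m\ge0$. Here $L=2^{\Omega(n)}$ if $\Delta=2$, and
$L=\Omega(n^{\log_2(7/6)})$ if $\Delta=3$.
\end{theorem}

In particular $\E[\tau_\Delta]=\Omega(L)$, and $\tau_\Delta>\sqrt L$ with
probability at least $1-1/\sqrt L$. Such an orientation arises from one of
maximum outdegree $\Delta$ by inserting a single edge out of $s$.

\begin{proof}
We glue $\Delta+1$ copies of an outerplanar \emph{arm} at a vertex $s$ that has
outdegree $1$ in each copy. We then exhibit a function $f\ge0$ with $f(s)=0$
that is at least $M$ on all vertices of outdegree below $\Delta$, and whose
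expected increase in a step from any other vertex is at most $3$. This gives
$\E[f(X_{\min\{m,\tau_\Delta\}})]\le3m$, and so
$\Prob(\tau_\Delta\le m)\le3m/M$.

\smallskip
\noindent\emph{Threshold $2$.}
The arm is a path $v_{-k},\dots,v_k$ directed away from $v_0$, together with
the edges $s\to v_0$ and $v_i\to s$ for $i\ne0$. The walk stops only at
$v_{\pm k}$. Take $f(v_i):=2^{|i|}$. The expected increase is $1$ at $s$ and
$v_0$, and $0$ at $v_i$ for $0<|i|<k$. Thus $M=2^k$, with $\Theta(k)$ vertices.

\smallskip
\noindent\emph{Threshold $3$.}
Begin with a path $v_1\to\dots\to v_k$ and all edges $v_i\to s$. Put $v_0:=s$,
and give $v_i$ level $i$. To \emph{expand} an ordered pair $(a,b)$ spanning a
boundary edge, add a vertex $y$ outside that edge, one level above $a$, with
edges $a\to y\to b$; if its level is below $k$, also expand $(y,a)$ and
$(y,b)$. The arm is obtained by expanding $(v_i,v_{i+1})$ for $0\le i<k$. It is
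outerplanar and has $\Theta(2^k)$ vertices. The outdegree is $3$ on levels
$1,\dots,k-1$ and $1$ on level $k$.

Let $\mu:=7/6$ and $f(v_i):=2\mu^i$ for $i\ge1$. If $y$ has level $\ell$ and
was created from $(a,b)$, let
\[
  f(y):=\tfrac13f(a)+\tfrac34f(b)+\mu^\ell .
\]
For $\ell<k$, the values of $f$ on the three out-neighbors of $y$ add up to
\[
  \tfrac23f(y)+\tfrac34f(a)+\tfrac74f(b)+\tfrac73\mu^\ell
  \;\le\;\tfrac23f(y)+\tfrac73f(y)=3f(y).
\]
For $v_i$ with $1\le i<k$, they add up to
$\tfrac13f(v_i)+\tfrac74f(v_{i+1})+\mu^{i+1}=\tfrac{71}{12}\mu^i\le3f(v_i)$.
A step from $s$ increases $f$ by $\tfrac52\mu<3$. Thus we may take $M=\mu^k$.

\smallskip
In both cases choose the largest $k$ that gives at most $n$ vertices, and make
up the difference with leaves pointing to $s$, which the walk never visits.
\end{proof}

\section{Concluding Remarks and Open Questions}
\label{sec:conclusion}

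The heights belong to the analysis alone, and the algorithm never computes
them. The proof of Theorem~\ref{thm:walk} also uses little about the walk. It
applies to any walk on an outerplanar graph that, until it stops, never returns
immediately along the edge it arrived by and gives each neighbor conditional
probability at most $1/4$. These probabilities may depend on the whole history.

Our argument does not replace the path counting by which~\cite{MNS26} treats
$K_{2,r}$-minor-free graphs. Is there a version of Lemma~\ref{lem:height} for
these graphs that identifies the best threshold for each $r$? We also leave
open the question of~\cite{MNS26} whether a different algorithm can maintain
outdegree $3$ in outerplanar graphs in logarithmic time per update.

\section*{AI Disclosure}
The proofs and text of this paper were produced by Claude, an AI system.

\end{document}
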